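# Classification of Lie point symmetries for quadratic Liénard type systems with any number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic Liénard type equation $\ddot x+f(x)\dot x^2+g(x)=0$ describes a particle with position dependent mass, and its point symmetry algebra has dimension 1, 2, 3 or 8. We extend this classification to $n$ degrees of freedom, with an arbitrary positive definite mass matrix and an arbitrary potential. Every such system splits into isotropic oscillators and indecomposable nonlinear factors, and we express its full symmetry algebra in terms of these parts. For every $n$ we determine the exact set of dimensions that occur when the force is not covariantly constant. With no restriction on the force, the largest dimension below $n^2+4n+3$ is $n^2+3$ for $n\ge2$, and we identify all systems with more than $n^2-2n+9$ symmetries.

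## I. Introduction

Point symmetries are among the few general tools for integrating nonlinear ordinary differential equations [1]. Lie showed that a scalar second order equation has 0, 1, 2, 3 or 8 of them. Much less is known for systems of $n\ge2$ second order equations. The dimension of the symmetry algebra is at most $n^2+4n+3$, with equality only for systems equivalent to the free particle [2]. The next possible value is $n^2+5$ [3].

Tiwari, Pandey, Senthilvelan and Lakshmanan [4] classified the quadratic Liénard type equation

$$\ddot x+f(x)\dot x^2+g(x)=0\tag{1}$$

and found algebras of dimension 1, 2, 3 and 8. They also showed that the maximal case is characterized by $g'+fg=\text{const}$. Paliathanasis and Leach [5] obtained the full list by reducing (1) to $\ddot y+G(y)=0$. Later work added a linear velocity term [6] or polynomial velocity terms of degree at least four [7], always for a single equation.

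Equation (1) follows from the Lagrangian $\frac12m\dot x^2-V$ with $m=e^{2\int f\,dx}$ and $V'=mg$. Its counterpart with $n$ degrees of freedom follows from $\frac12m_{ij}(x)\dot x^i\dot x^j-V(x)$ and reads

$$\ddot x^i+f^i_{jk}(x)\,\dot x^j\dot x^k+g^i(x)=0,\qquad i=1,\dots,n.\tag{2}$$

Here $m$ is any Riemannian metric, $f^i_{jk}$ are its Christoffel symbols, and $g=\operatorname{grad}V$. For $n=1$ this is exactly the class (1).

For constant $m$, Damianou and Sophocleous found the dimensions $1,\dots,7,15$ when $n=2$ [8], and $1,\dots,7,9,\dots,12,24$ when $n=3$ [9]. Wafo Soh and Udrişte [10] treated quadratic potentials for general $n$ and derived classifying conditions for other potentials. Linear systems with constant coefficients were analysed in [11].

The work closest to ours is that of Tsamparlis and Paliathanasis [12]. They expressed the symmetries of (2) through the special projective fields of $m$, subject to constraints on the force, and studied these constraints in Euclidean dimensions two and three [12, 13]. The individual types of generator that we meet below appear in their work. To our knowledge, neither the structure of the whole algebra nor its possible dimensions have been determined for general $n$.

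We answer both questions. First, we split (2) into isotropic oscillators and indecomposable nonlinear factors, and we assemble the full algebra from these parts (Theorem 1). A nonlinear factor admits three, two or one parameter transformations of time. The first two cases correspond to the forms

$$m=dr^2+r^2\hat m(\theta),\qquad V=\tfrac12\lambda r^2+r^{-2}U(\theta),\tag{3}$$

$$m=e^{2\sigma s}m_0,\qquad V=\begin{cases}e^{2(\sigma-1)s}\,U(\theta),&\sigma\ne1,\\ \kappa s+U(\theta),&\sigma=1.\end{cases}\tag{4}$$

Here $\theta$ denotes the remaining coordinates of the factor, and the coefficients of $m_0$ do not depend on $s$.

Second, we find the possible dimensions. Put $q(k)=k(k+2)$ and

$$\mathcal Q_n=\Big\{\sum_jq(k_j):\ \sum_jk_j\le n\Big\}\cup\Big\{\epsilon+\sum_jq(k_j):\ \sum_jk_j\le n-2,\ \epsilon=1,2\Big\},\tag{5}$$

where the $k_j$ are positive integers and the empty sum is allowed. The dimensions that occur for systems with $\nabla g\not\equiv0$ are exactly the elements of

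$$\mathcal D_n=\{n^2+1,\ n^2+2,\ n^2+4n+3\}\cup\{1+a:\ a\in\mathcal Q_n,\ a\ne q(n)\}\tag{6}$$

(Theorem 2). The scalar result is $\mathcal D_1=\{1,2,3,8\}$.

Section II contains the determining equations and the splitting. Sections III and IV treat the two cases into which the analysis divides, and Sec. V combines them. Formula (6) is proved in Sec. VI. Section VII deals with force free systems and lists the largest algebras (Theorem 3). Section VIII concludes.

## II. Determining equations for the infinitesimal symmetries

All data are real and smooth. All statements concern germs at a fixed point, so neighbourhoods may be shrunk without comment. We write $\langle\,,\rangle$ for $m$, $\nabla$ for its connection, and $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ for its curvature. The Hessian $H=\nabla g$ of $V$ is a self-adjoint operator. For $n=1$ it equals $g'+fg$.

### A. The equations

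Let $X=\xi(t,x)\partial_t+\eta^i(t,x)\partial_{x^i}$, and put $b=\operatorname{grad}\xi$ and $Av=\nabla_v\eta$. The second prolongation has coefficient $D^2\eta-\dot x\,D^2\xi-2\ddot x\,D\xi$, where $D$ is the total time derivative. We apply the prolonged field to (2) at the origin of normal coordinates and separate the terms of degree 3, 2, 1 and 0 in $\dot x$. As in [12], this gives

$$\nabla b=0,\tag{7}$$

$$(\nabla_uA)v+R(\eta,u)v=\langle b_t,u\rangle v+\langle b_t,v\rangle u,\tag{8}$$

$$2A_tv=\big(\xi_{tt}-\langle b,g\rangle\big)v-2\langle b,v\rangle g,\tag{9}$$

$$\eta_{tt}+H\eta-Ag+2\xi_tg=0,\tag{10}$$

for all tangent vectors $u,v$. Note that $H\eta-Ag=[\eta,g]$.

The solutions form a finite dimensional Lie algebra $\mathfrak s$ containing $\partial_t$. Hence $\mathfrak s$ is closed under differentiation in $t$, and its elements are exponential polynomials in $t$. Since (2) is invariant under $t\to-t$, the field

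$$\bar X=\xi(-t,x)\partial_t-\eta(-t,x)\tag{11}$$

is a symmetry whenever $X$ is.

We use some standard geometry [15]. A field $\zeta$ with $A=\nabla\zeta$ is a *homothety* if $A+A^*=2\sigma I$ for a constant $\sigma$. It then satisfies $\nabla_uA=R(u,\zeta)$, so it is determined by the values of $\zeta$ and $A$ at one point.

A field $E$ is *concurrent* if $\nabla E=I$. It satisfies $R(u,v)E=0$ and $R(E,u)=0$, and its zeros are isolated. In dimension at most two, a metric with a concurrent field is therefore flat.

For any field $\zeta$ we have

$$\operatorname{grad}(\zeta V)=H\zeta+A^*g=[\zeta,g]+(A+A^*)g.\tag{12}$$

### B. Splitting of the system

Call a system *decomposable* if, in suitable coordinates, $m=m_1(x_1)+m_2(x_2)$ and $V=V_1(x_1)+V_2(x_2)$, with both factors of positive dimension. Repeated splitting writes any system as a sum of indecomposable factors. We fix one such splitting.

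An indecomposable factor is *linear* if it is one dimensional and reads $\ddot y+\lambda y+c=0$ in the arclength $y$. Otherwise it is *nonlinear*. We remove $c$ by the substitution $y\to y+c/\lambda$ if $\lambda\neq0$, and by $y\to y+ct^2/2$ if $\lambda=0$. These substitutions leave $t$, $m$ and $H$ unchanged. Linear factors with the same $\lambda$ are then collected into *oscillator blocks*

$$\ddot y_j+\lambda_jy_j=0,\qquad y_j\in\mathbb R^{k_j},\tag{13}$$

with distinct real $\lambda_j$, which may be zero or negative.

**Lemma 1.** (a) On an indecomposable factor, a parallel self-adjoint operator field $S$ that commutes with $H$ is a constant multiple of $I$.

(b) A nonlinear factor has no parallel field $e\ne0$ with $He=\lambda e$ for a constant $\lambda$. In particular, it cannot be flat with $H=\lambda I$.

*Proof.* The eigenspaces of $S$ are parallel and mutually orthogonal. By the local de Rham theorem [15, Ch. IV], the metric is a product along them. Since $H$ preserves them, the mixed second derivatives of $V$ vanish, so $V$ splits too. This proves (a).

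For (b), apply (a) to $S=\langle e,\cdot\rangle e$. The factor is then one dimensional with $V''=\lambda$, so it is linear. ∎

As in the scalar problem [4], the analysis now divides into the cases $b\ne0$ and $b=0$.

## III. General form of the system for the case $b\ne0$

We differentiate (9) along $u$ and (8) with respect to $t$, and eliminate $\nabla_uA_t$. The result is

$$2R(\eta_t,u)v=\langle w,u\rangle v+2\langle b_{tt},v\rangle u+2\langle b,v\rangle Hu,\qquad w=b_{tt}+Hb.$$

Fix a time at which $b\ne0$ and put $v=b$. The left side vanishes because $b$ is parallel, so

$$\langle w,u\rangle b+2\langle b_{tt},b\rangle u+2|b|^2Hu=0.\tag{14}$$

Thus $u\mapsto\langle w,u\rangle b$ is self-adjoint, and $w$ is proportional to $b$. Putting $u=b$ in (14) and taking the product with $b$ gives $3|b|^2\langle w,b\rangle=0$. Hence $w=0$, and (14) yields

$$H=\lambda I,\qquad b_{tt}+\lambda b=0.\tag{15}$$

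The number $\lambda=-\langle b_{tt},b\rangle/|b|^2$ is independent of $x$ by (7), and independent of $t$ because $H$ is. By continuity, (15) holds at all times.

By Lemma 1(b), $b$ has no component along a nonlinear factor. There is therefore exactly one oscillator block, with coordinates $y\in\mathbb R^k$, and $b(t)\in\mathbb R^k$. If $\lambda\ne0$, the field $E=g/\lambda$ is concurrent. If $\lambda=0$, then $g$ is parallel, and so $g=0$ by Lemma 1(b) and (13).

Suppose first that a concurrent field $E$ exists. By the last paragraph we may choose it so that $g=\lambda E$. Then every solution $b(t)\in\mathbb R^k$ of $\ddot b+\lambda b=0$ gives a symmetry

$$X_b=\langle b,y\rangle\,\partial_t+\langle\dot b,y\rangle\,E.\tag{16}$$

Indeed, $Av=\langle\dot b,v\rangle E+\langle\dot b,y\rangle v$, which gives (8). Both sides of (9) equal $-2\lambda(\langle b,v\rangle E+\langle b,y\rangle v)$. The four terms of (10) are $-\lambda\eta$, $\lambda\eta$, $-2\lambda\eta$ and $2\lambda\eta$.

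Suppose next that no concurrent field exists, so that $\lambda=0$ and $g=0$. If $\dot b\ne0$ at some time, put $v=e=\dot b/|\dot b|^2$ in (8). This shows that $Ae-\xi_te$ is concurrent, a contradiction. Hence $b$ is constant. Conversely, for constant $b\in\mathbb R^k$ the field $X_b=\langle b,y\rangle\partial_t$ satisfies (7)–(10). We have proved the following.

**Proposition 1.** Let $\nu$ be the codimension in $\mathfrak s$ of the symmetries with $b=0$. If $H$ is not a constant multiple of $I$, then $\nu=0$. If $H=\lambda I$ and the oscillator block has size $k\ge0$, then $\nu=2k$ when a concurrent field exists, and $\nu=k$ otherwise.

The condition $H=\lambda I$ generalizes $g'+fg=\text{const}$, but it no longer forces the system to be linear. For example, let $\hat m$ be a round two-sphere of radius different from one, and take

$$m=|dy|^2+dr^2+r^2\hat m,\qquad V=\tfrac12\lambda(|y|^2+r^2).$$

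This system satisfies $H=\lambda I$ and admits the symmetries (16), although its metric is not flat.

## IV. Symmetries in the case $b=0$

Now $\xi=\xi(t)$, and the determining equations reduce to

$$\nabla_uA=R(u,\eta),\qquad A_t=\tfrac12\ddot\xi\,I,\qquad\eta_{tt}+H\eta-Ag+2\dot\xi g=0.\tag{17}$$

We call the space of functions $\xi(t)$ that occur in solutions of (17) the *time algebra* of the system. We also write

$$T_\lambda=\{\xi(t):\ \dddot\xi+4\lambda\dot\xi=0\}.$$

### A. Decoupling of the factors

The argument is modelled on the classical treatment of affine transformations of Riemannian products [15, Ch. VI], with $H$ playing a role alongside the curvature.

Let $P_i$ be the orthogonal projection onto the $i$th indecomposable factor, and put $B=P_iAP_j$ with $i\ne j$. Curvature operators preserve the factors, so (17) shows that $B$ is parallel and independent of $t$. Differentiating the last equation of (17) along $u$ gives

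$$(HA-AH)u=R(u,\eta)g-(\nabla_uH)\eta-\tfrac12\dddot\xi\,u-2\dot\xi Hu.$$

If $u$ is tangent to factor $j$, so is the right side. Therefore $HB=BH$.

Suppose that $B\ne0$. By Lemma 1(a), $B^*B$ is a nonzero multiple of the identity on factor $j$, so $B$ is injective there. Since $B$ is parallel and commutes with $H$, it commutes with $R(u,v)$ and with $\nabla_uH$. For $u,v$ tangent to factor $j$, both of these operators annihilate factor $i$. Hence $BR(u,v)=0$ and $B\nabla_uH=0$.

It follows that factor $j$ is flat and that its Hessian is parallel. By Lemma 1 it is linear. The same argument with $B^*$ shows that factor $i$ is linear, and $HB=BH$ puts both factors in the same oscillator block.

Consequently, the component of $\eta$ along each block or nonlinear factor depends only on $t$ and on the coordinates of that part. Equations (17) then separate, which proves the following.

**Proposition 2.** The symmetries with $b=0$ are exactly the fields $\xi(t)\partial_t+\sum_p\eta_p$, where $p$ runs over the oscillator blocks and nonlinear factors, and each $\xi\partial_t+\eta_p$ is a symmetry of part $p$.

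### B. Oscillator blocks

For a block (13) of size $k$, the first two equations of (17) give

$$\eta=\big(\tfrac12\dot\xi\,I+C\big)y+\gamma(t),\tag{18}$$

where $C$ is a constant matrix. The third gives $\xi\in T_\lambda$ and $\ddot\gamma+\lambda\gamma=0$. The time algebra is thus $T_\lambda$, and there are $k^2+2k=q(k)$ independent symmetries with $\xi=0$.

### C. Nonlinear factors

For the rest of this section the system is a single nonlinear factor. We first find the symmetries with $\xi=ct+c_0$.

By (17), $\eta_t$ is parallel and $H\eta_t=-\eta_{ttt}$. The span of the fields $\eta_t(t,\cdot)$ over all $t$ is therefore a finite dimensional space of parallel fields, on which $H$ acts as a constant symmetric matrix. By Lemma 1(b) this space is zero. So $\eta=\zeta(x)$, and $[\zeta,g]=-2cg$.

The operator $\nabla_uA=R(u,\zeta)$ is skew, so $S=A+A^*$ is parallel. By (12), the Hessian of $\zeta V$ is $(S-2cI)H$. A Hessian is self-adjoint, so $S$ commutes with $H$. Lemma 1(a) now shows that $\zeta$ is a homothety. The converse is immediate from (17). Thus the symmetries in question are exactly

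$$(ct+c_0)\partial_t+\zeta,\qquad\zeta\ \text{a time independent homothety with}\ [\zeta,g]=-2cg.\tag{19}$$

In particular, the symmetries with $\xi=0$ form the algebra

$$\mathfrak a=\{\text{homotheties }\zeta:\ [\zeta,g]=0\}.$$

Next we determine the possible time algebras. Let the time algebra have dimension $\tau$. It is closed under differentiation, so it is the solution space of $p(d/dt)\xi=0$ for a monic polynomial $p$ of degree $\tau$.

If $\tau\ge2$, this space contains functions that vanish at $t=0$ to the exact orders $\tau-2$ and $\tau-1$. Their bracket $\xi_1\dot\xi_2-\xi_2\dot\xi_1$ also lies in the space and vanishes to the exact order $2\tau-4$. Hence $2\tau-4\le\tau-1$, that is, $\tau\le3$.

The space contains the constants, so $p(0)=0$. By (11), $p$ is even or odd. The time algebra is therefore $T_\lambda$ for some $\lambda$, or $\operatorname{span}\{1,t\}$, or $\operatorname{span}\{1\}$.

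### D. Three parameter time algebra

Suppose that the time algebra is $T_\lambda$. Choose a symmetry $X$ with $\xi$ even and $\ddot\xi(0)=2$. Replacing $X$ by $\frac12(X+\bar X)$ makes $\eta$ odd in $t$.

The field $\zeta=\eta_{ttt}+4\lambda\eta_t$ is a symmetry with zero time component, so it lies in $\mathfrak a$. By (17) it is parallel. Hence $H\zeta=[\zeta,g]=0$, and Lemma 1(b) gives $\zeta=0$.

Thus $\eta_t$ and $\ddot\xi$ are even solutions of the same second order equation in $t$. It follows that $\eta=\frac12\dot\xi E$ with $E=\eta_t|_{t=0}$. Equations (17) become

$$\nabla E=I,\qquad[E,g]+4g=4\lambda E.\tag{20}$$

Conversely, any system satisfying (20), whether decomposable or not, admits the symmetries

$$\xi(t)\partial_t+\tfrac12\dot\xi(t)E,\qquad\xi\in T_\lambda.\tag{21}$$

To solve (20) where $E\neq0$, put $r=|E|$. Then $\operatorname{grad}(r^2/2)=E$, so $|\operatorname{grad}r|=1$ and $E=r\partial_r$. Since $L_Em=2m$, the metric is $dr^2+r^2\hat m(\theta)$. By (12), the second equation of (20) says that $EV+2V-2\lambda r^2$ is constant. Up to an additive constant in $V$, this is the form (3), the Riemannian Kepler–Ermakov system of [14].

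### E. Two and one parameter time algebras

Suppose that (20) has no solution for any $\lambda$. By (19), the time algebra is $\operatorname{span}\{1,t\}$ if some homothety satisfies $[\zeta,g]=-2g$. Otherwise it is $\operatorname{span}\{1\}$.

If $g=0$, we may take $\zeta=0$. If $g\ne0$, write $\zeta=\partial_s$ away from the zeros of $\zeta$. Then $\partial_sm_{ij}=2\sigma m_{ij}$, and (12) says that $\partial_sV-2(\sigma-1)V$ is constant. Up to an additive constant in $V$, this is the form (4).

**Example.** Consider the hyperbolic plane with one of two potentials:

$$m=dz_1^2+e^{2z_1}dz_2^2,\qquad V=z_1\quad\text{or}\quad V=z_1^2.\tag{22}$$

The curvature is a nonzero constant. The system is therefore indecomposable and has no concurrent field, and its homotheties form the three dimensional Killing algebra.

A Killing field with $[\zeta,g]\in\mathbb Rg$ preserves the direction of $\partial_{z_1}$. A rotation does not, so $\zeta$ lies in the span of $\partial_{z_2}$ and $\partial_{z_1}-z_2\partial_{z_2}$. The brackets of these two fields with $g=V'\partial_{z_1}$ are $0$ and $V''\partial_{z_1}$. Hence $\dim\mathfrak a=2$ for $V=z_1$, and $\dim\mathfrak a=1$ for $V=z_1^2$. In both cases the time algebra is $\operatorname{span}\{1\}$.

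## V. The full symmetry algebra and special cases

Sections III and IV together prove the following classification.

**Theorem 1.** Split (2) into oscillator blocks (13) and nonlinear factors. Let $\mathfrak a_i$ be the algebra of homotheties of the $i$th nonlinear factor that commute with its force. The time algebra $\mathfrak t_i$ of that factor is

- $T_\lambda$, if (20) has a solution;
- $\operatorname{span}\{1,t\}$, if (20) has no solution but some homothety satisfies $[\zeta,g]=-2g$;
- $\operatorname{span}\{1\}$ in all other cases.

Let $\mathfrak t$ be the intersection of all the $T_{\lambda_j}$ and all the $\mathfrak t_i$. As a vector space, $\mathfrak s$ is the direct sum of

1. the fields $(C_jy_j+\gamma_j(t))\cdot\partial_{y_j}$, with $C_j\in\mathfrak{gl}(k_j,\mathbb R)$ and $\ddot\gamma_j+\lambda_j\gamma_j=0$;
2. the algebras $\mathfrak a_i$;
3. one generator for each element $\xi$ of a basis of $\mathfrak t$, given on the separate parts by (18), (19) or (21);
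4. the $\nu$ dimensional space of fields $X_b$ of Sec. III.

In particular, with $\alpha=\sum_i\dim\mathfrak a_i$ and $\tau=\dim\mathfrak t$,

$$\dim\mathfrak s=\sum_jq(k_j)+\alpha+\tau+\nu.\tag{23}$$

Two blocks force $\tau=1$, because $T_\lambda\cap T_\mu=\operatorname{span}\{1\}$ for $\lambda\ne\mu$. A single block of size $n$, the isotropic oscillator, gives $q(n)+3+2n=n^2+4n+3$.

### A. One degree of freedom

In the arclength $y=\int e^{\int f\,dx}dx$, Eq. (1) reads $\ddot y+G(y)=0$. If $G''=0$, then $\dim\mathfrak s=8$.

Otherwise $\mathfrak a=0$. Indeed, a nonzero homothety $(\sigma y+\sigma_0)\partial_y$ commuting with $g$ would give $(\sigma y+\sigma_0)G'=\sigma G$, and hence $G''=0$. So $\dim\mathfrak s=\tau$. After a shift of $y$, Eqs. (19) and (20) give, away from $y=0$,

$$\tau=3:\quad G=\lambda y+\kappa y^{-3};\qquad\quad\tau=2:\quad G=\kappa|y|^\beta\ (\beta\ne0,1,-3)\ \ \text{or}\ \ G=\kappa e^{\beta y}\ (\beta\ne0),\tag{24}$$

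with $\kappa\neq0$. This is the list in [5]. The exponential family and the term $\lambda y$ are absent from the original list in [4].

### B. The Mathews–Lakshmanan oscillator in $n\ge2$ dimensions

This system [16] has

$$m=|dx|^2-\frac{\mu\,(x\cdot dx)^2}{1+\mu|x|^2},\qquad V=\frac{\omega^2|x|^2}{2(1+\mu|x|^2)},\qquad\mu\omega\ne0.$$

Its curvature is a nonzero constant. It is therefore indecomposable, it has no concurrent field, and its homotheties form $\mathfrak{so}(n+1)$ or $\mathfrak{so}(n,1)$.

The rotations $\mathfrak{so}(n)$ commute with $g$ and form a maximal subalgebra. If the whole semisimple algebra preserved $\mathbb Rg$, it would commute with $g$, and isotropy at each point would force $g=0$. Hence $\mathfrak s=\mathbb R\partial_t\oplus\mathfrak{so}(n)$.

## VI. Admissible dimensions of the symmetry algebra

Let $d_i$ be the dimensions of the nonlinear factors, and let $d=\sum_id_i$. Put $\Delta(l)=l(l+1)/2$.

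### A. Two estimates

For a nonlinear factor, let $\mathfrak h_i\supset\mathfrak a_i$ be the Lie algebra of homotheties with $[\zeta,g]\in\mathbb Rg$.

**Lemma 2.** (a) We have $\dim\mathfrak h_i\le\Delta(d_i)$.

(b) If $\mathfrak t_i=T_\lambda$, then $\dim\mathfrak a_i\le1+\Delta(d_i-1)$. If in addition $d_i=2$, then $\dim\mathfrak a_i\le1$.

*Proof.* (a) The homotheties form a space of dimension at most $\Delta(d_i)+1$. Equality requires a maximal Killing algebra, hence constant curvature, together with a homothety that is not Killing. The factor is then flat. If $\mathfrak h_i$ had this dimension, the translations would lie in $[\mathfrak h_i,\mathfrak h_i]$ and so would commute with $g$. This contradicts Lemma 1(b).

(b) For $\zeta\in\mathfrak a_i$, the bracket of (21) with $\zeta$ is $\frac12\dot\xi[E,\zeta]$. By (19) it is independent of $t$, so $[E,\zeta]=0$, that is, $\zeta=AE$. Thus $\zeta$ is determined by the value of $A\in\mathbb RI\oplus\mathfrak{so}(d_i)$ at one point. This gives the first bound.

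If $d_i=2$ and $\dim\mathfrak a_i=2$, then the value $A=I$ occurs, so $E\in\mathfrak a_i$. Equation (20) gives $g=\lambda E$. The factor is then flat with $H=\lambda I$, contrary to Lemma 1(b). ∎

**Lemma 3.** For $d\ge2$, every integer $\rho$ with $0\le\rho\le\Delta(d)$ lies in $\mathcal Q_d$.

*Proof.* The claim is clear for $d=2$ and for $\rho\le2$. For $d\ge3$ and $\rho\ge3$ we use induction on $d$.

Let $k\ge1$ be the largest integer with $q(k)\le\rho$. Put $l=d-k$ and $\rho'=\rho-q(k)$. Then $\rho'\le2k+2$. Also $l\ge2$, because $q(d-1)>\Delta(d)$.

Suppose that $\rho'>\Delta(l)$. Then $q(k)<\Delta(d)-\Delta(l)=\Delta(k)+kl$, which gives $k\le2l-4$. It follows that

$$\rho'\le4l-6=\Delta(l)-\tfrac12(l-3)(l-4)\le\Delta(l),$$

a contradiction. So $\rho'\in\mathcal Q_l$ by induction, and $\rho=q(k)+\rho'\in\mathcal Q_d$. ∎

### B. Every dimension lies in $\mathcal D_n$

Call a system *exceptional* if $H=0$ and it has no concurrent field. Such systems are treated in Sec. VII. Here we consider all other systems, apart from the isotropic oscillator. There are three cases.

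*Case 1: $\nu=0$ and $d\le1$.* Here $\alpha=0$ by Sec. V A. If there are at least two blocks, then $\dim\mathfrak s=1+\sum_jq(k_j)$, and the sum is less than $q(n)$. Otherwise $d=1$ and the remaining $n-1$ coordinates form one block, so $\dim\mathfrak s=q(n-1)+\tau=n^2-1+\tau$. All these values lie in $\mathcal D_n$.

*Case 2: $\nu=0$ and $d\ge2$.* We claim that $\rho=\alpha+\tau-1$ is at most $\Delta(d)$. We use the inequality $\sum_i\Delta(d_i)\le\Delta(d)$.

If $\tau=1$, the claim follows from Lemma 2(a).

If $\tau=2$, then $\mathfrak t=\operatorname{span}\{1,t\}$ and any block has $\lambda=0$. Some nonlinear factor has $g\ne0$, since otherwise the system would be exceptional or would satisfy (20). For that factor, (19) gives $\dim\mathfrak a_i+1=\dim\mathfrak h_i$. Lemma 2(a) again proves the claim.

If $\tau=3$, Lemma 2(b) gives

$$\alpha\le\sum_i\big(1+\Delta(d_i-1)\big)\le1+\Delta(d-1)=\Delta(d)-d+1.\tag{25}$$

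This proves the claim for $d\ge3$. For $d=2$ we have $\alpha\le1$, by Lemma 2(b) for one factor and by Sec. V A for two factors. The claim follows here too.

Thus in Case 2

$$\dim\mathfrak s=1+\sum_jq(k_j)+\rho,\qquad\sum_jk_j=n-d,\quad d\ge2,\quad0\le\rho\le\Delta(d).\tag{26}$$

*Case 3: $\nu>0$.* By Sec. III, $H=\lambda I$, there is one block of size $k$, and $g=\lambda E$ for a concurrent field $E$. Hence $\nu=2k$ and $\tau=3$.

The component of $E$ along each nonlinear factor is concurrent and lies in $\mathfrak a_i$. By Lemma 1(b) the factor is not flat, so $d_i\ge3$. Together with (25), this gives $d\ge3$ and $1\le\alpha\le1+\Delta(d-1)$. Now

$$\dim\mathfrak s=q(k)+\alpha+3+2k=1+q(k+1)+(\alpha-1).$$

This has the form (26), with $k+1$ and $d-1$ in place of $k$ and $d$.

It remains to examine the numbers (26). By Lemma 3 they lie in $1+\mathcal Q_n$. They are at most $1+q(n-d)+\Delta(d)$, which is convex in $d$. Evaluating this bound at $d=2$ and $d=n$ gives

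$$\dim\mathfrak s\le n^2-2n+4\qquad\text{in Cases 2 and 3.}\tag{27}$$

In particular, they differ from $1+q(n)$, and so they lie in $\mathcal D_n$.

### C. Every element of $\mathcal D_n$ occurs

The isotropic oscillator with $\lambda=1$ gives $n^2+4n+3$. A block of $n-1$ free particles gives $n^2+1$ when combined with $\ddot z+z^3=0$, and $n^2+2$ when combined with $\ddot z+z^{-3}=0$.

Now let $a=\epsilon+\sum_jq(k_j)$ be an element of $\mathcal Q_n$ other than $q(n)$, written as in (5) with $\epsilon\in\{0,1,2\}$. Take blocks of sizes $k_j$ with distinct nonzero $\lambda_j$. If $\epsilon>0$, add the factor (22) with $\dim\mathfrak a=\epsilon$. Fill the remaining dimensions with pendula $\ddot z+\sin z=0$. By Sec. V A, a pendulum has $\mathfrak a=0$ and a one parameter time algebra.

The resulting system has $H\not\equiv0$. It contains two blocks or a factor with a one parameter time algebra, so $\tau=1$. Also $\nu=0$, since Case 3 requires $\tau=3$. Equation (23) gives $\dim\mathfrak s=1+a$. This completes the proof of the following result.

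**Theorem 2.** For every $n\ge1$, an integer is the dimension of the point symmetry algebra of some system (2) with $\nabla g\not\equiv0$ if and only if it belongs to the set $\mathcal D_n$ of (6).

The first five sets are as follows.

| $n$ | $\mathcal D_n$ |
|---|---|
| 1 | 1–3, 8 |
| 2 | 1–7, 15 |
| 3 | 1–7, 9–12, 24 |
| 4 | 1–13, 15–19, 35 |
| 5 | 1–20, 22, 24–28, 48 |

The second and third rows agree with the constant mass lists of [8, 9], including the missing value 8 for $n=3$. Theorem 2 shows that these lists persist when the mass matrix is allowed to be arbitrary, provided that $\nabla g\not\equiv0$.

## VII. Force free systems and the largest algebras

Only the exceptional systems remain. After the normalization (13) they have $g=0$ and a block of $k\ge0$ free particles. Each $\mathfrak a_i$ is then the full homothety algebra of its factor, and $d\ge2$.

Every $\mathfrak t_i$ contains $1$ and $t$. They cannot all equal $T_0$, since the sum of the corresponding fields $E$ would be concurrent. So $\tau=2$ and $\nu=k$, and (23) becomes

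$$\dim\mathfrak s=(k+1)(k+2)+\alpha.\tag{28}$$

Free motion on the three-sphere gives $2+6=8$, which is not in $\mathcal D_3$. The hypothesis of Theorem 2 therefore cannot be dropped.

Since $\alpha\le\Delta(d)$ and $n=k+d$, Eq. (28) gives

$$\dim\mathfrak s\le n^2-n+3-2k(d-2)-\Delta(d-2).\tag{29}$$

For $d\ge3$ the right side is at most $n^2-2n+5$.

Finally we return to Case 1 of Sec. VI. Two blocks of sizes $k$ and $n-k$ give $1+q(n)-2k(n-k)$. This equals $n^2+3$ for $k=1$ or $k=n-1$, and it is at most $n^2-2n+9$ for $2\le k\le n-2$.

Three or more blocks, or two or more blocks together with $d=1$, require $n\ge3$. They give at most $1+q(n-2)+2q(1)=n^2-2n+7$. Combining these values with (27) and (29), we obtain our last result.

**Theorem 3.** Let $n\ge2$. Every system (2) that is not in the following table has $\dim\mathfrak s\le n^2-2n+9$. This bound is attained for $n\ge4$.

| System | $\dim\mathfrak s$ |
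|---|---|
| One oscillator block of size $n$ | $n^2+4n+3$ |
| Two blocks of sizes $n-1$ and $1$ | $n^2+3$ |
| A block of size $n-1$ with constant $\lambda$, and $\ddot z+\lambda z+\kappa z^{-3}=0$, $\kappa\ne0$ | $n^2+2$ |
| $n-1$ free particles, and a power or exponential equation from (24) | $n^2+1$ |
| Any other sum of a block of size $n-1$ and a nonlinear scalar equation | $n^2$ |
| Free motion on $\mathbb R^{n-2}\times\Sigma$, where $\Sigma$ is a nonflat surface with $\alpha\le3$ independent homotheties | $n^2-n+\alpha$ |

Moreover, the first two rows are the only systems with $\dim\mathfrak s\ge n^2+3$.

## VIII. Conclusion

We have extended the symmetry classification of the quadratic Liénard type equation to any number of degrees of freedom. Theorem 1 gives the full algebra in terms of oscillator blocks and homotheties of the nonlinear factors. Theorem 2 replaces the scalar list 1, 2, 3, 8 by an explicit set for every $n$. Theorem 3 shows that the submaximal dimension in this class is $n^2+3$ for $n\ge2$, compared with $n^2+5$ for general second order systems [3].

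For the exceptional force free systems, Eq. (28) reduces the dimension count to that of Riemannian homothety algebras, which we have not enumerated. Our proofs use both the positivity of $m$ and the existence of a potential. These hypotheses are automatic for $n=1$. Indefinite mass matrices, nonpotential forces and damping require a separate analysis.
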